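\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\One}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
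\newcommand{\coev}{\mathrm{coev}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}

\title{A direct proof of invertibility relative to the M\"uger centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Kinnear's theorem that a cp-rigid braided tensor category with a good fibre functor, a Tannakian M\"uger centre and a finite M\"uger fibre is Morita invertible relative to its M\"uger centre. This is the invertibility statement behind non-semisimple Crane--Yetter theory over the character stack. We prove factorizability by computing one Hom space and comparing the length of an object with that of its dual, and we deduce cofactorizability by transposition. The argument uses neither Hopf pairings nor the invertibility of the M\"uger fibre. It does not need the centre to be Tannakian, and so it applies to Lusztig's quantum group at every root of unity.
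\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The 3-manifold invariants of Witten \cite{Wit89} and Reshetikhin--Turaev \cite{RT91} have a framing anomaly, which is described by the 4-dimensional topological quantum field theory (TQFT) of Crane and Yetter \cite{CY93}. That theory can play the role of an anomaly because it is invertible. Under the cobordism hypothesis this becomes an algebraic statement: a modular category is an invertible object of the Morita theory $\Alg_2(\Pr)$ of braided tensor categories. Brochier, Jordan, Safronov and Snyder \cite{BJSS21} showed that invertibility in such a Morita theory amounts to dualizability together with three conditions, called nondegeneracy, factorizability and cofactorizability. Building on a theorem of Shimizu \cite{Shi19}, they verified these for all finite braided tensor categories with trivial M\"uger centre, semisimple or not.

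The category $\Rep_q(G)$ of representations of Lusztig's quantum group at a root of unity is not finite, and its M\"uger centre is large. For good $q$ the centre is $\Rep(\check{G})$, for a dual group $\check{G}$. Kinnear \cite{Kin24} proved that $\Rep_q(G)$ is then invertible \emph{relative} to its centre. This result is the local input for a version of Crane--Yetter theory which assigns to a 3-manifold a line bundle on its $\check{G}$-character stack, and to a surface an invertible sheaf of categories.

This paper gives an elementary proof of Kinnear's theorem. We start from the same general criterion of \cite{BJSS21}, and check its conditions directly, without appeal to the finite case.

\subsection{Main results}
An object $a$ of a braided tensor category $(\cC, \sigma)$ is \emph{transparent} if $\sigma_{c,a}\sigma_{a,c} = \id$ for all $c$. The transparent objects form the \emph{M\"uger centre} $\cA = Z_2(\cC)$, and $\cC$ is an $E_2$-algebra in $\cA$-module categories. Following \cite{Kin24}, we call a tensor functor to $\Vect$ a \emph{good fibre functor} if it is conservative and creates limits, and we call $\cA$ \emph{Tannakian} if it has a symmetric tensor functor to $\Vect$. The remaining terminology is recalled in \S\ref{s-prelim}. The theorem to be proved is the following.

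\begin{thm}[{Kinnear \cite[\S 3]{Kin24}}]
  \label{t-kinnear}
  Let $\cC$ be a cp-rigid braided tensor category with a good fibre functor. Assume that $\cA = Z_2(\cC)$ is Tannakian and that the M\"uger fibre $\cC \bt_{\cA} \Vect$ is finite and compact-rigid. Then $\cC$ is invertible in $\Alg_2(\Mod_{\cA}(\Pr))$.
\end{thm}

We use these hypotheses only through two of their consequences.

\begin{defn}
  \label{d-finite}
  A braided tensor category $\cC$ is \emph{finite over its M\"uger centre} if the following hold.
  \begin{enumerate}
    \item[(F1)] $\cC = \Ind(\cC_0)$, where $\cC_0$ is a rigid abelian braided category with simple unit and enough projectives, in which every object has finite length.
    \item[(F2)] There is an object $P \in \cC_0$ such that every simple object is a quotient of $P \ot a$ for some transparent $a \in \cC_0$.
  \end{enumerate}
\end{defn}

\begin{thm}[{\ref{t-main}}]
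  \label{t-main-intro}
  Over any field, a braided tensor category which is finite over its M\"uger centre $\cA$ is invertible in $\Alg_2(\Mod_{\cA}(\Pr))$.
\end{thm}

Condition (F2) cannot be omitted, as quantum groups at generic $q$ show \cite[Rmk.~1.7]{BJSS21}. At roots of unity we obtain the following.

\begin{thm}[{\S\ref{ss-quantum}}]
  \label{t-quantum}
  For every semisimple group $G$ and every root of unity $q$, the category $\Rep_q(G)$ is invertible in $\Alg_2(\Mod_{Z_2(\Rep_q(G))}(\Pr))$.
\end{thm}

When the M\"uger centre is Tannakian, this is the central result of \cite{Kin24}. D\'ecoppet suggested in the introduction of \cite{Dec25} that the restriction on $q$ could be removed.

\subsection{Relation to earlier work}
The proof in \cite{Kin24} lifts invertibility from the M\"uger fibre. It describes the source and target of the factorizability functor, and again those of the cofactorizability functor, as modules or comodules over a relative coend Hopf algebra. The comodule description rests on a faithful flatness result from \cite{AG03}. Each functor is then converted into a pairing on the coend, which is computed and compared with the canonical pairing of the fibre. That pairing is nondegenerate by \cite[Thm.~8.1]{Neg21} and \cite[Thm.~3.20]{BJSS21}, and hence ultimately by \cite{Shi19}.

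D\'ecoppet \cite{Dec25} proved relative invertibility for finite $\cC$ with arbitrary M\"uger centre, also by means of a relative coend and its pairing. For stable $\infty$-categories, Scheimbauer and Van Dyke \cite{SV26} use 1-affineness of classifying stacks to show that invertibility can be checked after de-equivariantization, and they apply this to quantum groups of tori. An abelian version of their argument would, like Kinnear's, need the invertibility of the fibre as an input.

Our proof uses none of these results. Dualizability and nondegeneracy are formal, as they are in \cite{Kin24}. The other two conditions follow from three observations.
\begin{enumerate}
  \item The factorizability functor is fully faithful on generators, because the Hom spaces on both sides consist of morphisms with transparent image.
  \item Its image is closed under subquotients, because projectives are injective. The image is then everything, because an object and its dual have the same length.
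  \item The $\cC$-linear dual of the cofactorizability functor is the factorizability functor for the reverse braiding.
\end{enumerate}
A finite braided tensor category with simple unit satisfies (F1) and (F2). For such categories the argument therefore also reproves Shimizu's theorem that a trivial M\"uger centre implies factorizability, and the invertibility statements of \cite{BJSS21,Dec25}.

Several ingredients are borrowed. The approach to factorizability through the two copies of $\cC$ in its Drinfeld centre, which intersect in $Z_2(\cC)$, goes back to M\"uger \cite{Mug03}. It is also the approach of \cite[\S 4]{Shi19}, which concludes with a formula for Frobenius--Perron dimensions where we compare lengths. The use of injectivity of projectives to study the image of a tensor functor comes from \cite[\S 2]{EO04}. The object whose length we use is the relative coend of \cite{Kin24,Dec25}, though we need none of its Hopf structure.

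\subsection{Layout of the paper}
In \S\ref{s-prelim} we collect standard facts and state the invertibility criterion. Thm.~\ref{t-main-intro} is proved in \S\ref{s-main}. In \S\ref{s-fibre} we deduce Thms.~\ref{t-kinnear} and \ref{t-quantum} by checking (F1) and (F2).

\section{Preliminaries}
\label{s-prelim}
All categories and functors are linear over a field $k$, which is arbitrary until \S\ref{ss-quantum}. Nothing in this section is new.

\subsection{Tensor categories}
We write $\Pr$ for the 2-category of locally presentable categories and cocontinuous functors, with the Deligne--Kelly tensor product $\bt$. Tensor categories, module categories and the functors between them are taken in $\Pr$, so they are cocontinuous and no rigidity is implied. Associators are suppressed.

An object $m$ is \emph{compact-projective} if $\Hom(m,-)$ is cocontinuous. A category has \emph{enough compact-projectives} if a set of such objects generates it under colimits. In that case every compact-projective is a summand of a finite sum of generators, and the category is that of linear presheaves on its compact-projectives. In particular it is abelian. A tensor category is \emph{cp-rigid} (resp.\ \emph{compact-rigid}) if it has enough compact-projectives and all compact-projective (resp.\ compact) objects have left and right duals. It suffices to check cp-rigidity on compact-projective generators. A \emph{finite} category is the category of modules over a finite-dimensional algebra.

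We write $x^{\vee}$ for the dual with $\ev : x \ot x^{\vee} \to \One$ and $\coev : \One \to x^{\vee} \ot x$, and ${}^{\vee}x$ for the other dual. Thus taking mates gives
\[
  \Hom(x \ot y, z) \cong \Hom(y, x^{\vee} \ot z), \qquad \Hom(y, z \ot x) \cong \Hom(y \ot x^{\vee}, z).
\]

A \emph{length category} is an essentially small abelian category $\cM_0$ whose objects have finite length. It is closed under subquotients in $\Ind(\cM_0)$, and each object of $\Ind(\cM_0)$ is the union of its subobjects in $\cM_0$. If $\cM_0$ has enough projectives, then these are the compact-projectives of $\Ind(\cM_0)$, and they generate it.

\begin{lemma}
  \label{l-elementary}
  \leavevmode
  \begin{enumerate}
    \item In a rigid abelian monoidal category, tensoring with any object is exact and preserves projectives. Duals of projectives are projective, and projectives are injective.
    \item Let $\cD$ be a full subcategory of a length category $\cM_0$, closed under finite sums and subquotients. Each $m \in \cM_0$ has a largest quotient $m_{\cD}$ in $\cD$, and $m \mapsto m_{\cD}$ is left adjoint to the inclusion. If $\cM_0$ has enough projectives, so does $\cD$.
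  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Tensoring with an object has left and right adjoints of the same form, which gives the first claim. If $p$ is projective, then so is the retract $p^{\vee}$ of $p^{\vee} \ot p \ot p^{\vee}$, and likewise ${}^{\vee}p$. Duality is an anti-equivalence, so $p = ({}^{\vee}p)^{\vee}$ is injective.

  (2) The subobjects of $m$ with quotient in $\cD$ are closed under finite intersections, so there is a smallest one. This gives the left adjoint. It preserves projectives since the inclusion is exact, and any epimorphism from $m$ to an object of $\cD$ factors through $m_{\cD}$.
\end{proof}

Suppose $\cC$ satisfies (F1). Then its tensor product is exact, and so $\cA = Z_2(\cC)$ is closed under subquotients, as well as under colimits, tensor products and duals. Hence $\cA = \Ind(\cA_0)$ with $\cA_0 = \cA \cap \cC_0$, and $\cA$ is cp-rigid by Lemma~\ref{l-elementary}(2).

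\subsection{Module categories}
The next two lemmas are versions of results in \cite[\S 4]{BBJ18} and \cite[\S\S 4--5]{BJS21}. Let $\cX$ be a cp-rigid tensor category and $m$ an object of a left or right $\cX$-module $\cM$. Write $[m,-]$ for the right adjoint of the functor $\act_m : \cX \to \cM$ of acting on $m$.

Suppose that $\act_m$ preserves compact-projectives. Testing against these shows that $[m,-]$ is cocontinuous. Its lax module structure is invertible on dualizable objects of $\cX$, and hence on all objects. So $\act_m \dashv [m,-]$ is an adjunction of $\cX$-modules. This applies whenever $m$ is compact-projective, because a dualizable object acts by a functor with a cocontinuous right adjoint.

\begin{lemma}
  \label{l-product}
  Let $\cM$ and $\cN$ be right and left $\cX$-modules with enough compact-projectives. The objects $m \bt n$, for $m$ and $n$ compact-projective, are compact-projective generators of $\cM \bt_{\cX} \cN$. For such $m,n$ and arbitrary $m',n'$ there is a bijection
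  \[
    \Hom_{\cN}(n, [m,m'] \rhd n') \cong \Hom(m \bt n, m' \bt n').
  \]
  It sends $h$ to the composite of $\id_m \bt h$ with $m \bt ([m,m'] \rhd n') \cong (m \lhd [m,m']) \bt n' \to m' \bt n'$, where the last map is the counit.
\end{lemma}

\begin{proof}
  Apply $- \bt_{\cX} \cN$ to the adjunction $\act_m \dashv [m,-]$. We find that $m \bt - : \cN \to \cM \bt_{\cX} \cN$ has the cocontinuous right adjoint $m' \bt n' \mapsto [m,m'] \rhd n'$. This gives the bijection, and shows that $m \bt n$ is compact-projective. These objects generate because pure tensors do.
\end{proof}

\begin{lemma}
  \label{l-monadic}
  Let $\cM$ be a left $\cX$-module and $m \in \cM$. Suppose that the objects $x \rhd m$, for $x$ compact-projective, are compact-projective generators of $\cM$. Then $\cM$ is dualizable over $\cX$. Moreover $R = [m,m]$ is an algebra in $\cX$, and for each left $\cX$-module $\cN$, evaluation at $m$ gives an equivalence $\Fun_{\cX}(\cM,\cN) \simeq \LMod_R(\cN)$.
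\end{lemma}

\begin{proof}
  The module functor $[m,-]$ is cocontinuous and conservative. By the Barr--Beck theorem it induces $\cM \simeq \RMod_R(\cX)$, with $m \mapsto R$. For any algebra $R$, the $\cX$-module $\RMod_R(\cX)$ has the stated universal property and has dual $\LMod_R(\cX)$: see \cite[\S 4.8.4]{Lur17} and \cite[Prop.~5.8]{BJS21}.
\end{proof}

\subsection{The invertibility criterion}
Objects of the Drinfeld centre $Z_1(\cC)$ are written $(z,\gamma)$, with half-braiding $\gamma_c : z \ot c \to c \ot z$. A braided tensor functor $\phi : \cX \to Z_1(\cC)$ makes $\cC \bt_{\cX} \cC^{\ot\op}$ a tensor category, receiving a tensor functor from $\cC \bt \cC^{\ot\op}$. It acts on $\cC$ by $(c \bt d) \rhd m = c \ot m \ot d$, the balancing being the half-braiding of $\phi(x)$ with $m$.

\begin{lemma}[{see \cite{Lau20}}]
  \label{l-centralizer}
  Evaluation at $\One$ identifies $\End_{\cC \bt_{\cX} \cC^{\ot\op}}(\cC)$ with the centralizer of $\phi(\cX)$, that is, the full subcategory of objects of $Z_1(\cC)$ having trivial double braiding with every $\phi(x)$.
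\end{lemma}

\begin{proof}
  By the universal property of $\bt_{\cX}$, a module endofunctor is a $\cC$-bimodule endofunctor $F$ whose structure maps commute with the balancing, and morphisms are just bimodule transformations. Bimodule endofunctors are the functors $z \ot -$ with $(z,\gamma) \in Z_1(\cC)$, where $z = F(\One)$ and $\gamma_c$ is the composite $F(\One) \ot c \cong F(c) \cong c \ot F(\One)$. Commuting with the balancing says that the half-braiding $\phi(x) \ot z \to z \ot \phi(x)$ equals $\gamma_{\phi(x)}^{-1}$.
\end{proof}

\begin{notn}
  Let $\cC$ be braided and $\cA = Z_2(\cC)$, and let $\cC^{\sigma\op}$ be $\cC$ with the reverse braiding. There are two tensor functors $\cC \to Z_1(\cC)$, given by
  \[
    x_+ = (x, \sigma_{x,-}), \qquad x_- = (x, \sigma_{-,x}^{-1}).
  \]
  They agree on $\cA$, and their images centralize one another. So both land in the centralizer $\cZ \subseteq Z_1(\cC)$ of $\cA$. We set
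  \[
    \cC^e = \cC \bt_{\cA} \cC^{\ot\op}, \qquad \cE = \cC \bt_{\cA} \cC^{\sigma\op}.
  \]
  Then $\cZ \simeq \End_{\cC^e}(\cC)$ by Lemma~\ref{l-centralizer}, and there is a braided tensor functor
  \[
    \Phi : \cE \to \cZ, \qquad x \bt y \mapsto x_+ \ot y_-.
  \]
  Let $U : \cZ \to \cC$ be the forgetful functor. The composite $T = U\Phi$ is the multiplication functor $x \bt y \mapsto x \ot y$, and $\cE$ acts on $\cC$ by $e \rhd c = T(e) \ot c$. Using $\Phi$ we form the relative Harish-Chandra category $\HC = \cC \bt_{\cE} \cC^{\ot\op}$, whose action on $\cC$ is a functor
  \[
    \Psi : \HC \to \End_{\cA}(\cC), \qquad c \bt d \mapsto c \ot - \ot d.
  \]
\end{notn}

The only fact we need about the Morita theory $\Alg_2$ of \cite{Hau17,JS17} is the next one. It is the specialization to $\Mod_{\cA}(\Pr)$ of a statement about arbitrary $E_2$-algebras. It also holds in the factorization algebra model of $\Alg_2$ \cite[Thm.~A, Cor.~A]{SSS26}, so our results are valid in both models.

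\begin{thm}[{\cite[Thms.~2.22 and 2.30]{BJSS21}}]
  \label{t-criterion}
  The object $\cC$ of $\Alg_2(\Mod_{\cA}(\Pr))$ is invertible if and only if it is dualizable as a module over $\cA$, $\cC^e$ and $\HC$, and the following functors are equivalences:
  \begin{enumerate}
    \item (relative nondegeneracy) $\cA \to \End_{\HC}(\cC)$, $a \mapsto a \ot -$;
    \item (relative factorizability) $\Phi : \cE \to \cZ$;
    \item (relative cofactorizability) $\Psi : \HC \to \End_{\cA}(\cC)$.
  \end{enumerate}
\end{thm}

An algebra in $\Mod_{\cA}(\Pr)$ has the same modules as its underlying tensor category, and the same dualizable ones \cite[Prop.~4.6.2.13]{Lur17}. So all of these conditions can be checked in $\Pr$.

\section{Invertibility over the M\"uger centre}
\label{s-main}

\begin{thm}
  \label{t-main}
  Let $\cC$ be a braided tensor category satisfying (F1) and (F2), and let $\cA = Z_2(\cC)$. Then $\cC$ is invertible in $\Alg_2(\Mod_{\cA}(\Pr))$.
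\end{thm}

\begin{proof}
  The four conditions of Thm.~\ref{t-criterion} are Props.~\ref{p-dualizable}, \ref{p-nondegenerate}, \ref{p-factorizable} and \ref{p-cofactorizable} below.
\end{proof}

For the rest of this section $\cC$ is as in the theorem, and $p,p'$ denote projective objects of $\cC_0$. In (F2) we may replace $P$ by a projective of $\cC_0$ mapping onto it, and $a$ by a projective of $\cA_0$ mapping onto it. Then $P \ot a$ is projective, so induction on length gives:
\begin{equation}
  \label{eq-generate}
  \text{every object of $\cC_0$ is a quotient of $P \ot a$ for some projective $a$ of $\cA_0$.}
\end{equation}

\subsection{Relative dualizability}

\begin{prop}
  \label{p-dualizable}
  The tensor categories $\cA$, $\cC^e$, $\cE$ and $\HC$ are cp-rigid, and $\cC$ is dualizable over each of them.
\end{prop}

\begin{proof}
  We have seen that $\cA$ is cp-rigid. By \eqref{eq-generate}, Lemma~\ref{l-monadic} applies over $\cA$ with $m = P$.

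  By Lemma~\ref{l-product} over $\cA$, the dualizable objects $p \bt p'$ are compact-projective generators of $\cC^e$ and of $\cE$, so these are cp-rigid. The same lemma over $\cE$ now gives the same for $\HC$. In all three cases $(p \bt p') \rhd \One = p \ot p'$, and these objects are compact-projective generators of $\cC$. So Lemma~\ref{l-monadic} applies with $m = \One$.
\end{proof}

\subsection{Relative nondegeneracy}
The argument here is that of \cite[Prop.~3.7]{BJSS21}.

\begin{prop}
  \label{p-nondegenerate}
  The functor $\cA \to \End_{\HC}(\cC)$ is an equivalence.
\end{prop}

\begin{proof}
  By Lemma~\ref{l-centralizer}, this is the fully faithful functor $a \mapsto a_+$ into the centralizer of $\Phi(\cE)$. An object $(z,\gamma)$ of the centralizer has trivial double braiding with all $x_+$ and $x_-$, which says that $\sigma_{x,z}^{-1} = \gamma_x = \sigma_{z,x}$. So $z$ is transparent and $(z,\gamma) = z_+$.
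\end{proof}

\subsection{Relative factorizability}
We first compare morphisms in $\cE$ and $\cZ$.

\begin{lemma}
  \label{l-hom}
  \leavevmode
  \begin{enumerate}
    \item For $x,y \in \cC_0$, the map $\Phi : \Hom_{\cE}(p \bt p', x \bt y) \to \Hom_{\cZ}(p_+ \ot p'_-, x_+ \ot y_-)$ is bijective. In particular $\Phi$ is fully faithful on compact-projectives.
    \item Every nonzero morphism $e \to \One$ in $\cE$ is an epimorphism.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) For the right $\cA$-module $\cC$, the object $[p,x]$ is the largest transparent subobject of $p^{\vee} \ot x$. By Lemma~\ref{l-product},
  \begin{equation}
    \label{eq-hom}
    \Hom_{\cE}(p \bt p', x \bt y) \cong \Hom_{\cC}(p', [p,x] \ot y) \cong \Hom_{\cC}(p' \ot y^{\vee}, [p,x]).
  \end{equation}
  The formula for the bijection in that lemma shows that $T$ is injective on this space. Its image consists of those $f : p \ot p' \to x \ot y$ whose mate $\hat{f} : p' \ot y^{\vee} \to p^{\vee} \ot x$ factors through $[p,x]$, that is, has transparent image.

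  On the other hand, $(-)_{\pm}$ are tensor functors. So $f$ is a morphism $p_+ \ot p'_- \to x_+ \ot y_-$ exactly when $\hat{f}$ is a morphism $(p' \ot y^{\vee})_- \to (p^{\vee} \ot x)_+$. By naturality of $\sigma$, a map $g : v \to w$ in $\cC$ is a morphism $v_- \to w_+$ exactly when
  \[
    \sigma_{c,w}\,\sigma_{w,c}\,(g \ot \id_c) = g \ot \id_c \qquad \text{for all } c.
  \]
  As $\ot$ is exact, this says that $g$ has transparent image. So the two Hom spaces are identified with the same subspace of $\Hom_{\cC}(p \ot p', x \ot y)$.

  (2) Since the objects $p \bt p'$ generate, we may take $e = p \bt p'$. Under \eqref{eq-hom} the morphism corresponds to a map $p' \to [p,\One] \subseteq p^{\vee}$, with image $a \neq 0$. The morphism therefore factors as
  \[
    p \bt p' \to p \bt a \cong (p \ot a) \bt \One \to \One \bt \One.
  \]
  Here $p' \to a$ is an epimorphism, and so is the nonzero map $p \ot a \to \One$, because $\One$ is simple in $\cC$. Finally, $\bt$ preserves epimorphisms in each variable.
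\end{proof}

Kernels and colimits in $\cZ$ are computed in $\cC$, so $U$ is faithful, exact and cocontinuous. Let $\cZ_0 = U^{-1}(\cC_0)$. This is the centralizer of $\cA_0$ in the Drinfeld centre of $\cC_0$, so it is a rigid length category. Let $R$ be the image of $\One$ under the right adjoint of $T$, so that
\begin{equation}
  \label{eq-R}
  \Hom_{\cE}(e,R) \cong \Hom_{\cC}(T(e),\One).
\end{equation}

\begin{lemma}
  \label{l-induction}
  The object $R$ is a quotient of $P \bt P^{\vee}$. The functor $U$ has a left adjoint $I$, which takes $\cC_0$ into $\cZ_0$ and satisfies $UI(\One) \cong T(R)$. The category $\cZ_0$ has enough projectives, and $\cZ = \Ind(\cZ_0)$.
\end{lemma}

\begin{proof}
  By \eqref{eq-generate}, each $p \bt p'$ is a quotient of some $(P \ot a) \bt p' \cong P \bt (a \ot p')$. So the objects $P \bt y$ generate $\cE$. Every map $P \ot y \to \One$ has the form $\ev \circ (\id_P \ot g)$ with $g : y \to P^{\vee}$. By \eqref{eq-R}, every map $P \bt y \to R$ thus factors through the map $P \bt P^{\vee} \to R$ corresponding to $\ev$. That map is therefore an epimorphism.

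  The tensor categories $\cC^e$ and $\cE$ have the same underlying category, and $\act_{\One} : \cC^e \to \cC$ is again $T$. So $R = [\One,\One]$ in $\cC^e$. Lemma~\ref{l-monadic} gives $\cZ \simeq \LMod_R(\cC)$, with $U$ the forgetful functor. Its left adjoint is the free module functor, so $UI(x) = R \rhd x$ for the action of $\cC^e$. This is $T(R)$ when $x = \One$. In general it is a quotient of $P \ot x \ot P^{\vee}$, so it lies in $\cC_0$ when $x$ does.

  Since $U$ is cocontinuous and conservative, the objects $I(p)$ are compact-projective generators of $\cZ$. They lie in $\cZ_0$, which gives the last claim.
\end{proof}

\begin{prop}
  \label{p-factorizable}
  The functor $\Phi : \cE \to \cZ$ is an equivalence.
\end{prop}

\begin{proof}
  Let $\cD \subseteq \cZ_0$ be the full subcategory of subquotients of the objects $x_+ \ot y_-$ with $x,y \in \cC_0$. It is closed under finite sums and subquotients and, as $\cZ_0$ is braided, under tensor products and duals. By Lemmas~\ref{l-induction} and \ref{l-elementary} it has enough projectives, and these are injective in $\cD$.

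  \emph{Step 1: $\Phi$ identifies $\cE$ with $\Ind(\cD)$.} A projective $w$ of $\cD$ is a subquotient of some $p_+ \ot p'_-$. Being both projective and injective, it is a direct summand. The corresponding idempotent lifts to $p \bt p'$ by Lemma~\ref{l-hom}(1). So $w \cong \Phi(e)$ for a compact-projective $e \in \cE$.

  Conversely, let $e' \in \cE$ be any compact-projective; note that $\Phi(e') \in \cD$. Choose $w \cong \Phi(e)$ as above with an epimorphism $w \to \One$. By both parts of Lemma~\ref{l-hom}, this comes from an epimorphism $e \to \One$. The resulting epimorphism $e \ot e' \to e'$ splits. So $\Phi(e')$ is a summand of $w \ot \Phi(e')$, and is projective in $\cD$.

  Thus $\Phi$ is an equivalence from the compact-projectives of $\cE$ to the projectives of $\cD$. We may therefore identify $\cE$ with $\Ind(\cD)$, and $\Phi$ with the inclusion $\Ind(\cD) \subseteq \Ind(\cZ_0) = \cZ$. It remains to prove that $\cD = \cZ_0$.

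  \emph{Step 2: $I(\One)$ lies in $\cD$.} The object $R$ lies in $\cD$, as it is a quotient of $P_+ \ot P^{\vee}_-$. By \eqref{eq-R} and duality we have, naturally in $d \in \cD$,
  \[
    \Hom_{\cD}(R^{\vee},d) \cong \Hom_{\cD}({}^{\vee}d,R) \cong \Hom_{\cC}({}^{\vee}(Ud),\One) \cong \Hom_{\cC}(\One,Ud) \cong \Hom_{\cZ}(I(\One),d).
  \]
  So $R^{\vee}$ is the largest quotient $I(\One)_{\cD}$ of $I(\One)$ in $\cD$. By Lemma~\ref{l-induction}, the functor $U$ takes the quotient map $I(\One) \to R^{\vee}$ to an epimorphism $T(R) \to T(R)^{\vee}$. An object of $\cC_0$ has the same length as its dual, so this is an isomorphism. Hence $I(\One) \cong R^{\vee}$ lies in $\cD$.

  \emph{Step 3: $\cD = \cZ_0$.} Let $z \in \cZ_0$ and $x = Uz$. The map $\coev : \One \to x^{\vee} \ot x = U(x^{\vee}_+ \ot z)$ is adjoint to a morphism $I(\One) \to x^{\vee}_+ \ot z$. Let $g : x_+ \ot I(\One) \to z$ be its mate. If $\eta : \One \to UI(\One)$ is the unit, the snake identity gives $U(g) \circ (\id_x \ot \eta) = \id_x$. So $g$ is an epimorphism, and $z \in \cD$.
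\end{proof}

\subsection{Relative cofactorizability}
For a left $\cC$-module $\cM$, write $\cM^{\dagger} = \Fun_{\cC}(\cM,\cC)$. A dualizable module is naturally equivalent to its double dual. So a module functor between dualizable modules is an equivalence as soon as its dual is.

\begin{prop}
  \label{p-cofactorizable}
  The functor $\Psi : \HC \to \End_{\cA}(\cC)$ is an equivalence.
\end{prop}

\begin{proof}
  Let $\cC$ act on both sides by left multiplication, so that $\Psi$ is a $\cC$-module functor. Writing $\cC^* = \Fun_{\cA}(\cC,\cA)$ for the dual of $\cC$ over $\cA$, we have
  \[
    \HC = \cC \bt_{\cE} \cC, \qquad \End_{\cA}(\cC) \simeq \cC \bt_{\cA} \cC^*.
  \]
  By Prop.~\ref{p-dualizable}, each is obtained from a dualizable module by extension of scalars, along $T : \cE \to \cC$ and $\cA \to \cC$ respectively. Both are therefore dualizable over $\cC$, and it suffices to show that $\Psi^{\dagger}$ is an equivalence.

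  The universal property of extension of scalars gives
  \begin{align*}
    \HC^{\dagger} &\simeq \End_{\cE}(\cC), & \lambda &\mapsto \lambda(\One \bt -), \\
    \cC \bt_{\cA} \cC \simeq \Fun_{\cA}(\cC^*,\cC) &\simeq \End_{\cA}(\cC)^{\dagger}, & x \bt y &\mapsto \bigl(F \mapsto F(x) \ot y\bigr).
  \end{align*}
  For the rest of the proof we write $\ot$ as juxtaposition. Under these equivalences, $\Psi^{\dagger}$ sends $x \bt y$ to the functor $d \mapsto xdy$. Its $\cE$-module structure comes from the balancing of $\Psi$. At $u \bt v \in \cE$, it is the map $uvxdy \to xuvdy$ given by the half-braiding of $u_+v_-$ with $x$.

  The half-braiding of $v_-$ gives isomorphisms $vv' \to v'v$, and hence a tensor equivalence $\cE \simeq \cC^e$ which is the identity on underlying categories. It also gives isomorphisms $uvd \to udv$, which by the hexagon axiom identify the actions of $\cE$ and $\cC^e$ on $\cC$. (This identification is also used in the proof of \cite[Thm.~2.22]{BJSS21}.) Thus $\End_{\cE}(\cC) \simeq \End_{\cC^e}(\cC) \simeq \cZ$.

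  The functor $d \mapsto xdy$ thereby becomes a bimodule functor. Its left structure map is $\sigma_{u,x} : uxdy \to xudy$. Its right structure map is the composite
  \[
    xdyv \to vxdy \to xvdy \to xdvy,
  \]
  in which the first arrow is the inverse half-braiding of $v_-$ and the other two are half-braidings of $v_-$. The crossings with $x$ and $d$ cancel, leaving $\sigma_{y,v}$. The corresponding object of $\cZ$ is therefore $xy$ with the half-braiding
  \[
    xyc \xrightarrow{\ \sigma_{y,c}\ } xcy \xrightarrow{\ \sigma_{c,x}^{-1}\ } cxy,
  \]
  namely $x_-y_+$. On underlying objects the $\cA$-balancing is that of $F(x)y$ at $F = \Psi(\One \bt \One) = \id$, which is the associator.

  So $\Psi^{\dagger}$ is the functor $x \bt y \mapsto x_- \ot y_+$, which is the functor $\Phi$ for the braided category $\cC^{\sigma\op}$. That category has the same $\cA$ and $\cZ$ as $\cC$, and satisfies (F1) and (F2). By Prop.~\ref{p-factorizable}, $\Psi^{\dagger}$ is an equivalence.
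\end{proof}

\section{Finite M\"uger fibres and quantum groups}
\label{s-fibre}

\subsection{Kinnear's hypotheses}

\begin{lemma}
  \label{l-F1}
  A cp-rigid braided tensor category $\cC$ with an exact conservative tensor functor $F : \cC \to \Vect$ satisfies (F1).
\end{lemma}

\begin{proof}
  The functor $F$ reflects exactness, so the tensor product of $\cC$ is exact. Let $\cC_0$ consist of the objects $x$ with $\dim F(x) < \infty$. This is a length category closed under $\ot$, and $\One$ is simple since $F(\One) = k$. It contains the compact-projectives, because they are dualizable. Hence its objects are exactly the cokernels $x$ of maps $p_1 \to p_0$ between compact-projectives. So $\cC_0$ has enough projectives and $\cC = \Ind(\cC_0)$.

  For such an $x$, let $y = \ker(p_0^{\vee} \to p_1^{\vee})$. By exactness of $\ot$, the evaluation and coevaluation of $p_0$ induce maps $x \ot y \to \One$ and $\One \to y \ot x$, which inherit the snake identities. So $y = x^{\vee}$. The other dual is constructed in the same way.
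\end{proof}

\begin{lemma}
  \label{l-F2}
  Let $\cC$ satisfy (F1). Let $\cT_0 \subseteq \cA_0$ be a full monoidal subcategory closed under finite sums, subquotients and duals, and let $\omega$ be a tensor functor from $\cT = \Ind(\cT_0)$ to $\Vect$. If $\cC \bt_{\cT} \Vect$ is finite, then $\cC$ satisfies (F2).
\end{lemma}

\begin{proof}
  By Lemma~\ref{l-elementary}(2), $\cT$ is cp-rigid. By Lemma~\ref{l-product}, the objects $p \bt k$ with $p \in \cC_0$ projective are compact-projective generators of $\cC \bt_{\cT} \Vect$, and for $x \in \cC_0$ we have
  \[
    \Hom(p \bt k, x \bt k) \cong \omega([p,x]).
  \]
  Here $[p,x]$ is the largest subobject of $p^{\vee} \ot x$ in $\cT_0$. For nonzero $t \in \cT_0$ the map $\ev : t \ot t^{\vee} \to \One$ is an epimorphism, so $\omega(t) \neq 0$. The displayed space is thus nonzero if and only if there is a nonzero map $p \ot t \to x$ for some $t \in \cT_0$.

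  A finite category has a single compact-projective generator. In our case this is a summand of some $P \bt k$ with $P$ projective, so $P \bt k$ is a generator too. Let $x$ be simple. Taking $t = \One$ and an epimorphism $p \to x$ shows that $x \bt k \neq 0$. So there is a nonzero map $P \bt k \to x \bt k$, and hence a nonzero map $P \ot t \to x$ with $t$ transparent.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-kinnear}]
  A good fibre functor is exact and conservative, so (F1) holds by Lemma~\ref{l-F1}. Lemma~\ref{l-F2} with $\cT = \cA$ gives (F2). Now apply Thm.~\ref{t-main}.
\end{proof}

\subsection{Quantum groups at roots of unity}
\label{ss-quantum}
Let $k$ be algebraically closed of characteristic 0, let $G$ be a semisimple group, and let $q$ be a root of unity. The category $\Rep_q(G)$ consists of the locally finite modules over Lusztig's divided power quantum group which are graded by the character lattice of $G$. It is braided by the $R$-matrix, as in \cite{Neg26} and \cite[\S 4.1]{Kin24}. We need two facts from representation theory. Both hold for all $G$ and $q$, and both are used for the same purpose in \cite{Kin24}.
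\begin{enumerate}
  \item The category of finite-dimensional objects of $\Rep_q(G)$ has enough projectives \cite[Lemma~11.1]{Neg25}.
  \item If $\cT$ is the maximal Tannakian subcategory of $Z_2(\Rep_q(G))$, then $\Rep_q(G) \bt_{\cT} \Vect$ is finite \cite[Thm.~13.1]{Neg26}.
\end{enumerate}

\begin{proof}[Proof of Thm.~\ref{t-quantum}]
  The finite-dimensional modules form a rigid length category with simple unit, whose ind-completion is $\Rep_q(G)$. So the first fact gives (F1). The second gives (F2), by Lemma~\ref{l-F2}. Now apply Thm.~\ref{t-main}.
\end{proof}

\end{document}
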